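\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sCoh}{\underline{\mathrm{Coh}}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kz}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\title[Horrocks theory over an arbitrary base]
{Horrocks theory and exterior complexes\\ over an arbitrary base}
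\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coand\u{a} and Trautmann described the stable category of vector bundles
on a projective space over a field by complexes over the exterior algebra.
We prove such a description over every commutative ring: for vector bundles,
for flat families of sheaves and, if the ring is noetherian, for all coherent
sheaves. No condition is imposed on the cohomology. For flat families the
equivalence commutes with arbitrary base change, and it extends to projective
bundles over any quasi--compact scheme. Our morphisms of complexes may fail to
commute with the differentials in the extreme rows. We prove that ordinary
homotopy classes cannot give a description compatible with base change.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Horrocks \cite{ho} classified vector bundles on $\PP^n$, up to adding line
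bundles, by their intermediate cohomology and certain extension data.
Trautmann \cite{tr} expressed these data as matrices of exterior forms.
Coand\u{a} and Trautmann \cite{ct} recognized the matrices as the differentials
of complexes of free modules over the exterior algebra $\Lambda$, which they
named HT--complexes. By their main theorem, for $n\ge2$ the functor of
Bernstein, Gel'fand and Gel'fand \cite{bgg} identifies the homotopy category
of HT--complexes with the stable category of vector bundles. The complex of a
bundle consists of the rows $1,\dots,n-1$ of its Tate resolution \cite{efs}.
Coand\u{a} \cite{co} extended both statements to the coherent sheaves $\kf$
with $\Hh^0\kf(d)=0$ for $d\ll0$.

These results hold over a field. The obstacle to a theory for families is that
the removal of the rows $0$ and $n$ does not commute with specialization. For
instance, the stably trivial bundle $\ko(-1)^{n+1}$ degenerates to
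$\Omega^1\oplus\ko$. Two parts of a relative theory are available. Eisenbud and
Schreyer \cite{es} constructed Tate resolutions over a noetherian ring.
Hartshorne, Martin-Deschamps and Perrin \cite{hmp} encoded the variation of the
Rao module in a family of space curves by three--term complexes, their triads,
and matched these with a special class of bundles on $\PP^3_A$.

Here we describe the whole stable category, over any commutative ring $A$ and
for any $n\ge1$, see Theorem \ref{main}. Vector bundles correspond to finite
complexes with the rows $0,\dots,n$. A morphism is a map which commutes with
the differentials up to an error ending in row $0$ and an error starting in
row $n$, and the errors are part of the data, see \ref{pairs}. The same
construction classifies all flat families, compatibly with every base change,
and all pseudo--coherent sheaves. For complexes with the rows $1,\dots,n-1$ the
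errors vanish, and we determine exactly which bundles arise from such
complexes. The equivalences of \cite{ct} and \cite{co} are special cases, see
\ref{field}. Bases which are not affine are treated in Theorem \ref{global}.

One may ask whether the notion of morphism has to be changed. By Proposition
\ref{nogo} it does: already over $k[t]$, no description by homotopy classes
commutes with base change. If one gives up base change and allows unbounded
complexes, homotopy classes can be used again. The resulting functor to vector
bundles is an equivalence precisely when $A$ is coherent, see Theorem
\ref{complete}.

The Koszul duality in \ref{koszul} and \ref{compare} is standard, compare
\cite{efs}, \cite{es}. Computing stable morphisms by joining a resolution of a
module to the dual of a resolution of its dual is an idea of Horrocks
\cite{ho} and of Auslander and Bridger \cite{ab}, see also \cite{wa},
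\cite{ka}, \cite{co}. Such resolutions are in general infinite and do not
survive base change. The point of Theorem \ref{ff} is that the two error terms
replace them.

\section{Complexes over the exterior algebra}

\textbf{Notation.}
Let $A$ be a commutative ring, $n\ge1$, and $V$ a projective $A$--module of
rank $n+1$. We put $\Lambda=\Lambda(V)$, $S=S(V^*)$, $\fm=S_+$ and
$\PP=\Proj S$, and write the identity of $V$ as
$\sum x_j\otimes e_j\in V^*\otimes V$. The word \emph{degree} always refers to
the cohomological degree. The internal grading is called \emph{weight}, and all
maps preserve it. Thus $V^*$ has weight $1$ and $V$ has weight $-1$. A tilde
denotes sheafification, and $\Gamma_{\ge a}\kf=\bigoplus_{d\ge a}\Hh^0\kf(d)$.
We write $\sigma$ for stupid and $\tau$ for canonical truncations, $\Con$ for
mapping cones, and $\partial$ for the differential of a complex $\Hom^\bullet$.

\subsection{The functors $\Ll$ and $\Rr$}
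A \emph{complex over $\Lambda$} is a $\Lambda$--module $Y=\bigoplus Y^s_w$, on
which $V$ acts with degree $1$ and weight $-1$, together with a differential
$\delta$ of degree $1$ which anticommutes with $V$. A $\Lambda$--linear map $f$
of degree $q$ satisfies $f(vy)=(-1)^qvf(y)$. Up to signs, $Y$ is a complex
$G^\bullet$ of graded modules as in \cite{ct}, regraded by
$Y^s_w=G^{s+w}_{-w}$. We let $A\langle w\rangle$ be the module $A$ in degree
$0$ and weight $w$.

The BGG functor is $\Ll Y=S\otimes_AY$, with the differential
$D=1\otimes\delta+\sum x_j\otimes e_j$. We write $f$ also for $\Ll f$. The
right adjoint of $\Ll$ is $\Rr C=\Hom_A(\Lambda,C)$, the total Koszul complex
of a complex $C$ of graded $S$--modules:
\[
\Hom^\bullet_S(\Ll Y,C)=\Hom^\bullet_\Lambda(Y,\Rr C).
\]
The elements of weight $<a$ form a subcomplex $Y_{<a}$, and we put
$\Ll_aY=\Ll(Y/Y_{<a})$. The functors $\Ll_a$ and $\Rr$ are exact. They preserve
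quasi--isomorphisms, because each weight of $\Ll_aY$ or $\Rr C$ involves only
finitely many weights of $Y$ or $C$.

\subsection{Rows and columns}
Let $\Lambda^\vee=\bigoplus_r\Lambda^rV^*$, with $\Lambda^rV^*$ in degree $-r$
and weight $r$, and with $V$ acting by contraction. Then
$\Lambda^\vee\cong\Lambda\otimes\Lambda^{n+1}V^*$, and $\Ll\Lambda^\vee$ is the
Koszul resolution of $A$. A complex $G$ over $\Lambda$ is \emph{standard} if
its underlying module is $\Lambda^\vee\otimes_AH$ for a bigraded $A$--module
$H=\bigoplus H^i_d$. We call $H^i_d$ the \emph{coefficient} in \emph{row} $i$
and \emph{column} $d$.

A $\Lambda$--linear map $f:G\to G'$ of degree $q$ between standard complexes is
determined by its composite with the projection $G'\to H'$, that is, by its
components
\begin{equation}\label{comp}
f_r:\Lambda^rV^*\otimes H^i_d\longrightarrow H'^{\,i+q-r}_{d+r},
\qquad 0\le r\le n+1 .
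\end{equation}
In particular, $\delta_0$ makes each column $H_d$ a complex of $A$--modules,
$\delta_1$ respects the cycles and the boundaries of the columns, and the
remaining $\delta_r$ lower the row. The columns $d\ge a$ form a subcomplex
$G^{(a)}$. The complex $\Rr C$ is standard, with columns $C_d$.

\subsection{Lemma}\label{koszul}
\textit{{\rm(a)} If $G$ is standard and $H_d=0$ for $d\ll0$, the inclusions
$H_e\to(\Ll G)_e$ are homotopy equivalences over $A$. Hence $\Ll\Rr C\to C$ is
a quasi--isomorphism if $C_d=0$ for $d\ll0$.}

\textit{{\rm(b)} If $G$ is standard with finitely many columns, then
$\widetilde{\Ll G}$ is locally contractible.}

\textit{{\rm(c)} If $Y_w=0$ for $w\ll0$, then $Y\to\Rr\Ll Y$ is a homotopy
equivalence over $A$ in each weight.}

\begin{proof}
A complex is contractible if it has a finite, termwise split filtration with
contractible quotients. The Koszul complex is contractible over $A$ in each
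positive weight, and its sheafification is locally contractible. For (a) and
(b), filter by the $G^{(d)}$. For (c), filter by the $Y_{<w}$. In each case
this reduces the assertion to the Koszul complex, tensored with a complex of
$A$--modules.
\end{proof}

\subsection{HT--complexes}\label{ht}
Consider the following conditions on a standard complex $G$.
\begin{enumerate}
\item[(HT1)] The $H^i_d$ are finitely generated projective $A$--modules,
$H^i=0$ for $i>n$, and $H_d=0$ for $d\gg0$.
\item[(HT2)] There is an $a$ such that $G_w$ is exact for all $w<a$. Such an
$a$ is called \emph{admissible}.
\item[(HT3)] For admissible $a$, the complex $\widetilde{\Ll_aG}$ is exact in
degrees $\le-2$.
\end{enumerate}
If all three hold, $G$ is an \emph{HT--complex over $A$}. By (HT1), $\Ll_aG$ is
a complex of finitely generated projective $S$--modules in degrees $\le n$, and
an exact $G_w$ is contractible. For admissible $a'\le a$, the projection
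$\Ll_{a'}G\to\Ll_aG$ therefore has a contractible kernel and splits. So (HT3)
does not depend on $a$.

We single out three classes of complexes satisfying (HT1) and (HT2).
\begin{enumerate}
\item[(i)] $G$ is \emph{flat} if it has only the rows $0,\dots,n$ and if, for
the residue field $\kappa$ of every prime ideal of $A$ and for $0\le i<n$,
\[
\dim_\kappa\Hh^i(H_{-d}\otimes_A\kappa)=O(d^{\,i})\qquad(d\to\infty).
\]
\item[(ii)] $G$ is \emph{finite} if it has only the rows $0,\dots,n$ and
finitely many columns.
\item[(iii)] $G$ is \emph{narrow} if it is finite and has only the rows
$1,\dots,n-1$.
\end{enumerate}
Each class contains the next. We shall see in \ref{flat} that flat complexes
satisfy (HT3). The growth condition is modelled on that of \cite{co}. For
finite complexes (HT2) is automatic, so they are given by finitely many
matrices \eqref{comp}, subject only to $\delta^2=0$. The complexes of \cite{ct}
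are the narrow ones with $\delta_0=0$, over a field.

\subsection{Morphisms of HT--complexes}\label{pairs}
Let $Z^0\subset H^0$ be the cycles and $B^n\subset H^n$ the boundaries of
$\delta_0$. Then
\[
N=\Lambda^\vee\otimes(H^{<0}\oplus Z^0)\quad\subset\quad
U=\Lambda^\vee\otimes(H^{<n}\oplus B^n)
\]
are standard subcomplexes of $G$, and $G/U$ is standard with the single row
$H^n/B^n$. Objects attached to a second HT--complex $G'$ carry a prime. In
$\Hom^\bullet_\Lambda(G,G')$ we have the subcomplexes
\[
\ka_a=\Hom^\bullet_\Lambda(G,N'^{(a)}),\qquad \ka=\bigcup_a\ka_a,\qquad
\kb=\Hom^\bullet_\Lambda(G/U,G').
\]
A \emph{pair} $(f,\alpha):G\to G'$ consists of a $\Lambda$--linear map $f$ of
degree $0$ and an element $\alpha\in\ka^1$ such that
\[
\beta:=\partial f+\alpha\in\kb^1 .
\]
By \eqref{comp}, a map of degree $2$ sends row $n$ to rows $\ge1$. Hence
$\ka^2\cap\kb^2=0$, and so $\partial\alpha=\partial\beta=0$.

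The component $\beta_0$ is zero, and $\alpha_0$ vanishes on the rows $\ge0$.
Thus $f_0$ commutes with $\delta_0$ on these rows. As the other $f_r$ lower the
row, we get $f(N^{(a)})\subset N'^{(a)}$ and $f(U)\subset U'$. Pairs can
therefore be composed, associatively, by
\[
(f',\alpha')\circ(f,\alpha)=(f'f,\ \alpha'f+f'\alpha).
\]
The map $\beta$ of the composite is $\beta'f+f'\beta$. A chain map $f$ is
regarded as the pair $(f,0)$.

Call a map $G\to G'$ \emph{elementary} if it is a finite sum of composites
\[
G\xrightarrow{\ u\ }A\langle w\rangle\xrightarrow{\ z\ }G'
\]
of chain maps $u$ of degree $1$ and $z$ of degree $0$. Such a $u$ is a linear
form on $\Lambda^{n+1}V^*\otimes(H^n/B^n)_{w-n-1}$, and $z$ is an element of
$Z'^{\,0}_w$. So elementary maps lie in $\ka^1\cap\kb^1$. A pair is \emph{null}
if it has the form
\begin{equation}\label{null}
(\partial h+g+g',\ -\partial g+\gamma)
\end{equation}
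with $h$ of degree $-1$, $g\in\ka^0$, $g'\in\kb^0$ and $\gamma$ elementary.

We let $\kh(A)$ be the category of HT--complexes, with pairs modulo null pairs
as morphisms. That the null pairs form an ideal will follow from Theorem
\ref{ff}. If $G$ and $G'$ have only the rows $1,\dots,n-1$, then $\ka=\kb=0$,
and the morphisms are the homotopy classes of chain maps.

\section{The stable category over a ring}

A quasi--coherent sheaf on $\PP$ is \emph{pseudo--coherent} if it locally has a
resolution by free modules of finite rank \cite{sga}. For noetherian $A$ this
just means coherent. A \emph{flat family} is a finitely presented sheaf which
is flat over $A$. Flat families are pseudo--coherent for every $A$, see
\eqref{beil}.

A sheaf is \emph{split} if it is a finite sum of sheaves $W\otimes_A\ko(d)$,
with $W$ finitely generated projective. These are the sheafifications of the
finitely generated projective graded $S$--modules. The \emph{stable category}
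$\sCoh(\PP)$ has the pseudo--coherent sheaves as objects. Its group of
morphisms $\sHom(\kf,\kf')$ is the quotient of $\Hom(\kf,\kf')$ by the maps
which factor through a split sheaf, or equivalently through a finite sum of
sheaves $\ko(d)$.

\subsection{The sheaf of an HT--complex}\label{functor}
For an HT--complex $G$ and an admissible $a$, put
\[
K=\Ll_aG,\qquad M=\Coker(K^{-2}\to K^{-1}),\qquad \Phi_aG=\widetilde M .
\]
This sheaf is pseudo--coherent by (HT3). For $a'\le a$, the map
$\Phi_{a'}G\to\Phi_aG$ has a section, and its kernel is a summand of a finite
sum of sheaves $\ko(-w)$ with $w\ge a'$. So the $\Phi_aG$ define one object
$\Phi G$ of $\sCoh(\PP)$. If $G$ is finite and $a\ll0$, then by
\ref{koszul}(b) $\Phi_aG$ is the vector bundle $\kz^0\Ll G$ of $0$--cycles of
$\widetilde{\Ll G}$, as in \cite{ct}.

Let $(f,\alpha):G\to G'$ be a pair, and choose $a$ admissible for both
complexes with $\alpha\in\ka_a$. The subcomplex $J'=\Ll N'^{(a)}$ of $K'$ lies
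in degrees $\le0$, and $\widetilde J'$ is exact by \ref{koszul}(b). For a local
section $y$ of $\widetilde K^{-1}$ we can thus locally solve $Dt=\alpha y$ with
$t$ in $\widetilde J'^{\,-1}$, uniquely up to a boundary. We put
\[
\Phi_a(f,\alpha):\ [y]\longmapsto[fy+t].
\]
This is well defined. Indeed, let $y=Dx$. Since $G/U$ lies in degrees $\ge-1$,
we have $\beta x=0$. We may take $t=-\alpha x$, and then $fy+t=Dfx$.

The construction is compatible with lowering $a$. It is also compatible with
composition. If $Dt'=\alpha'(fy+t)$, then $\beta't=0$ because $N'\subset U'$,
and hence $D(f't+t')=(\alpha'f+f'\alpha)y$.

\subsection{Main Theorem}\label{main}
\textit{Let $A$ be any commutative ring and $n\ge1$.}
\begin{enumerate}
\item[(a)] \textit{$\Phi:\kh(A)\to\sCoh(\PP)$ is an $A$--linear equivalence.}
\item[(b)] \textit{It restricts to an equivalence between flat HT--complexes
and flat families. This equivalence commutes with $-\otimes_AB$ for every
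commutative $A$--algebra $B$.}
\item[(c)] \textit{It restricts to an equivalence $G\mapsto\kz^0\Ll G$ between
finite HT--complexes and vector bundles.}
\item[(d)] \textit{It restricts to an equivalence between the homotopy category
of narrow HT--complexes and those vector bundles $\ke$ for which all
$\Hh^0\ke(d)$ and $\Hh^0\ke^\vee(d)$ commute with arbitrary base change.}
\end{enumerate}

Full faithfulness is Theorem \ref{ff}. The essential images are determined in
Section \ref{tatesec}.

\section{Auxiliary computations}

\subsection{Lemma}\label{compare}
\textit{Let $G$ be standard, with arbitrary coefficients and $H_d=0$ for
$d\gg0$. Let $Y$ be a complex over $\Lambda$ such that $Y_w$ is contractible
over $A$ for $w<a$. Then
\[
\Hom^\bullet_\Lambda(G,Y)\longrightarrow\Hom^\bullet_S(\Ll_aG,\Ll_aY)
\]
is a quasi--isomorphism.}

\begin{proof}
Since $\Ll_aY$ vanishes in weights $<a$, the target equals
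$\Hom^\bullet_S(\Ll G,\Ll_aY)=\Hom^\bullet_\Lambda(G,\Rr\Ll_aY)$. By
\ref{koszul}(c), the cone $Z$ of $Y\to\Rr\Ll_aY$ is contractible over $A$ in
each weight. Therefore
\[
\Hom^\bullet_\Lambda(G^{(d)}/G^{(d+1)},Z)
=\Hom^\bullet_A(\Lambda^{n+1}V^*\otimes H_d,\,Z_{d+n+1})
\]
is exact. By descending induction all $\Hom^\bullet_\Lambda(G^{(d)},Z)$ are
exact. They form a tower with surjective transition maps, so their limit
$\Hom^\bullet_\Lambda(G,Z)$ is exact.
\end{proof}

Take $Y=A\langle w\rangle$ with $w\ge a$. We obtain a quasi--isomorphism
\begin{equation}\label{dual}
\Hom^\bullet_A(\Lambda^{n+1}V^*\otimes H_{w-n-1},A\langle w\rangle)
\longrightarrow\Hom^\bullet_S(\Ll_aG,S(-w)).
\end{equation}
On the left, the dual of row $i$ stands in degree $n+1-i$.

\subsection{Corollary}\label{source}
\textit{Let $G$ be an HT--complex, $K=\Ll_aG$, $Q=\Ll_a(G/U)$ and $w\ge a$.}

\textit{{\rm(a)} The cone of
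$\Hom^\bullet_S(Q,S(-w))\to\Hom^\bullet_S(K,S(-w))$ is exact in degrees
$\le1$.}

\textit{{\rm(b)} Every map $M\to S(-w)$ is the sum of a map which factors
through $M\to K^0$ and of a map induced by a chain map
$u:G\to A\langle w\rangle$ of degree $1$.}

\begin{proof}
For $G$, the left side of \eqref{dual} lies in degrees $\ge1$, and its cycles
of degree $1$ are the maps $u$. For $G/U$ it consists of exactly these cycles.
This proves (a). It also proves (b), since the maps $M\to S(-w)$ are the cycles
of degree $1$ on the right side.
\end{proof}

Local cohomology of a complex is computed with the finite \v{C}ech complex of
the $x_j$, so it requires no boundedness assumption.

\subsection{Lemma}\label{local}
\textit{Let $G$ satisfy {\rm(HT1)} and let $e\ge a$. The inclusions
$H_e\subset\Ll G^{(a)}\subset\Ll_aG$ induce isomorphisms
$\Hh^i(H_e)\cong\Hh^i_\fm(\Ll_aG)_e$ for all $i$.}

\begin{proof}
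By \ref{koszul}, $\Ll G^{(a)}$ has $\fm$--torsion cohomology, equal to that of
$H_e$ in weight $e$. The terms of $\Ll_aG/\Ll G^{(a)}$ are projective and
generated in weights $\le a+n$. The local cohomology of $S(-w)$ lies in weights
$\le w-n-1$, so that of this quotient lies in weights $<a$.
\end{proof}

\subsection{Lemma}\label{target}
\textit{Let $G$ be an HT--complex and $a$ admissible. Put $K=\Ll_aG$,
$J=\Ll N^{(a)}$ and $\widehat K=\Con(J\to K)$. Then $\widehat K$ is exact in
degrees $\le-2$, and}
\[
\widehat M:=\Coker(\widehat K^{-2}\to\widehat K^{-1})
\cong\Gamma_{\ge a}\Phi_aG .
\]

\begin{proof}
We have $\widehat K^s=K^s\oplus J^{s+1}$, with $D(y,j)=(Dy+j,-Dj)$. The complex
$J$ lies in degrees $\le0$ and $\widetilde J$ is exact. So
$\sigma^{\ge0}\widehat K=\sigma^{\ge0}K$, the map $M\to\widehat M$ induces an
isomorphism of sheaves, and by (HT3) the modules $\Hh^i(\widehat K)$, $i\le-2$,
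are $\fm$--torsion.

The columns of $N$ are the $\tau_{\le0}H_e$. Hence \ref{koszul}(a) and
\ref{local} give
\begin{equation}\label{vanish}
\Hh^i_\fm(\widehat K)_e=0\qquad\text{for } i\le0,\ e\ge a .
\end{equation}
The complex $\tau_{\le-2}\widehat K$ has torsion cohomology, and
$\tau_{\ge-1}\widehat K$ has no local cohomology in degrees $\le-2$. Thus
$\Hh^i(\widehat K)=\Hh^i_\fm(\widehat K)$ for $i\le-2$. These modules vanish by
\eqref{vanish}, because $\widehat K$ is zero in weights $<a$.

So $\sigma^{<0}\widehat K$ resolves $\widehat M[1]$. The local cohomology of
$\sigma^{\ge0}\widehat K$ starts in degree $n+1\ge2$. Hence
$\Hh^{i+1}_\fm(\widehat M)=\Hh^i_\fm(\widehat K)$ for $i=-1,0$. By
\eqref{vanish}, $\widehat M_e\to\Hh^0\Phi_aG(e)$ is bijective for $e\ge a$.
\end{proof}

We recall a standard fact. For a perfect complex $Y$ on a regular noetherian
scheme,
\begin{equation}\label{codim}
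\kh^q(Y)=0\ \text{ for all } q<0\iff
\codim\Supp\kh^j(Y^\vee)\ge j\ \text{ for all } j .
\end{equation}
For ``$\Rightarrow$'', use the spectral sequence
$\ke xt^p(\kh^qY,\ko)\Rightarrow\kh^{p-q}(Y^\vee)$ and the fact that
$\ke xt^p$ is supported in codimension $\ge p$. For ``$\Leftarrow$'', use the
same sequence for $Y^\vee$ and the vanishing of $\ke xt^p(\kf,\ko)$ for
$p<\codim\Supp\kf$.

\subsection{Lemma}\label{flat}
\textit{Let $G$ satisfy {\rm(HT1)} and {\rm(HT2)} and have only the rows
$0,\dots,n$, and let $a$ be admissible. Then $G$ is flat if and only if it
satisfies {\rm(HT3)} and $\Phi_aG$ is flat over $A$.}

\begin{proof}
Here $\widetilde K$ is a bounded complex of vector bundles. A map from a
finitely presented sheaf to a vector bundle on $\PP$ is injective with
$A$--flat cokernel if and only if it is injective on all fibres
\cite[11.3.7]{ega}. Apply this successively from the left. The second condition
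of the lemma then says that every $\widetilde K\otimes\kappa$ is exact in
degrees $\le-2$. So we may assume that $A=\kappa$.

By \eqref{codim} for $\widetilde K[-1]$, this exactness means that
$\kh^{n+1-i}(\widetilde K^\vee)$ vanishes for $i<0$ and has support of
dimension $\le i$ for $0\le i<n$. Up to homotopy $K$ does not depend on $a$.
So \ref{local} and local duality show that
$\Hh^{n+1-i}(K^\vee)_{d-n-1}$ is dual to $\Hh^i(H_{-d})$ for all $d$. The
condition for $i<0$ therefore holds, and the conditions for $0\le i<n$ are
those of \ref{ht}(i).
\end{proof}

\section{Full faithfulness}

\subsection{Theorem}\label{ff}
\textit{Let $G$ and $G'$ be HT--complexes. Every element of
$\sHom(\Phi G,\Phi G')$ is induced by a pair, and a pair induces zero if and
only if it is null.}

\begin{proof}
Fix $a$ admissible for both complexes, and put $\kf=\Phi_aG$ and
$\kf'=\Phi_aG'$. We use $K,M,Q$ for $G$ and $K',J',\widehat K',\widehat M'$ for
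$G'$, as in \ref{source} and \ref{target}. Since $M$ is generated in weights
$\ge a$, Lemma \ref{target} gives
\[
\Hom(\kf,\kf')=\Hom_S(M,\widehat M').
\]
Let $I_a$ be the subgroup of maps which factor through a finite sum of sheaves
$\ko(-w)$ with $w\ge a$. It is generated by the maps
$m\lambda:y\mapsto\lambda(y)m$, where $\lambda:M\to S(-w)$,
$m\in\widehat M'_w$ and $w\ge a$.

(1) Let $\Xi$ be the complex with
\[
\Xi^q=\Hom^q_\Lambda(G,G')\oplus\ka_a^{q+1}\oplus\kb^{q+1},\qquad
d(f,\alpha,\beta)=(\partial f+\alpha-\beta,-\partial\alpha,-\partial\beta).
\]
Its $0$--cycles are the pairs with $\alpha\in\ka_a$. Its $0$--boundaries are the
pairs \eqref{null} with $g\in\ka_a$ and $\gamma=0$. We apply \ref{compare} to
$(G,G')$, $(G,N'^{(a)})$ and $(G/U,G')$. This gives a quasi--isomorphism
\[
\Xi\longrightarrow\Xi_S:=
\Con\bigl(\Hom^\bullet_S(Q,K')\to\Hom^\bullet_S(K,\widehat K')\bigr),
\]
where the arrow is minus the natural one. Under it, $(f,\alpha)$ becomes the
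map $y\mapsto(fy,\alpha y)$ from $K$ to $\widehat K'$.

(2) Let $P=\sigma^{\ge0}K'=\sigma^{\ge0}\widehat K'$. This is a bounded complex
in degrees $\ge0$, and its terms are summands of finite sums of modules $S(-w)$
with $w\ge a$. By \ref{source}(a), the subcomplex
$\Con(\Hom^\bullet_S(Q,P)\to\Hom^\bullet_S(K,P))$ of $\Xi_S$ is exact in
degrees $\le1$. So $\Hh^0\Xi$ is also the $\Hh^0$ of the quotient
\[
\Con\bigl(\Hom^\bullet_S(Q,\sigma^{<0}K')\to
\Hom^\bullet_S(K,\sigma^{<0}\widehat K')\bigr).
\]
As $Q$ lies in degrees $\ge-1$, the first of these two complexes vanishes in
positive degrees and equals $\Hom_S(Q^{-1},K'^{\,-1})$ in degree $0$. In the
second we may replace $\sigma^{<0}\widehat K'$ by $\widehat M'[1]$, by
\ref{target}, since $K$ is a bounded above complex of projectives. We conclude
that
\begin{equation}\label{h0}
\Hh^0\Xi\cong\Hom_S(M,\widehat M')/I' .
\end{equation}
Here $I'$ is generated by the maps which factor through $M\to K^0$ and by those
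of the form $M\to Q^{-1}\to K'^{\,-1}\to\widehat M'$. In particular
$I'\subset I_a$.

The isomorphism \eqref{h0} sends $(f,\alpha)$ to $[y]\mapsto[fy,\alpha y]$. If
$Dt=\alpha y$, then $[fy,\alpha y]=[fy+t,0]$. So this map is
$\Phi_a(f,\alpha)$. Hence every stable morphism is induced by a pair.

(3) We claim that $I_a$ is generated by $I'$ and the maps $\Phi_a(0,zu)$, with
$u$ and $z$ as in \ref{pairs} and $w\ge a$. Such a map is
$[y]\mapsto u(y)[0,z]$, so it lies in $I_a$.

Conversely, consider a generator $m\lambda$ of $I_a$. By \ref{source}(b) we may
assume, modulo $I'$, that $\lambda=u$. Then $\lambda$ factors through $Q^{-1}$.
By \ref{koszul}(a), each element of $J'^{\,0}_w$ is homologous to some
$z\in Z'^{\,0}_w$. Thus $m=[y',0]+[0,z]$ with $y'\in K'^{\,-1}_w$. Now
$[y',0]\,u\in I'$ and $[0,z]\,u=\Phi_a(0,zu)$, which proves the claim.

(4) Taking $a\ll0$ in (2) and (3) shows that null pairs induce zero.
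Conversely, let $\Phi_a(f,\alpha)$ factor through $\bigoplus_j\ko(-w_j)$.
Choose $a'\le a$ with $a'\le w_j$ for all $j$. By \ref{functor}, the projection
$\Phi_{a'}G'\to\Phi_aG'$ has a section, and its kernel is a summand of a sum of
sheaves $\ko(-w)$ with $w\ge a'$. Hence $\Phi_{a'}(f,\alpha)\in I_{a'}$. By (3)
and \eqref{h0} for $a'$, there is an elementary $\gamma$ such that
$(f,\alpha-\gamma)$ is a boundary of $\Xi$. So $(f,\alpha)$ is null.
\end{proof}

\section{Truncated Tate resolutions}\label{tatesec}

Let $\kf$ be pseudo--coherent. The kernel of an epimorphism from a vector
bundle onto $\kf$ is again pseudo--coherent. So $\kf$ has a left resolution
$\kk\to\kf$ by split sheaves, with twists as negative as we wish. Since $\PP$
has cohomological dimension at most $n$, one such resolution yields a $b$ with
\[
\Hh^i\kf(d)=0\qquad\text{for } i>0,\ d>b .
\]
Fix $b$, and choose $\kk$ so that only sheaves $\ko(-w)$ with $w>b$ occur in
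it. If $\kf$ is a flat family, we take Beilinson's resolution \cite{be}
\begin{equation}\label{beil}
\kk^{-j}=\Hh^0\bigl(\kf(m)\otimes\Omega^j(j)\bigr)\otimes_A\ko(-m-j),
\qquad 0\le j\le n,\quad m\gg0 .
\end{equation}
It arises from the Koszul resolution of the diagonal, because for $m\gg0$ the
sheaves $\kf(m)\otimes\Omega^j(j)$ have no higher cohomology and their modules
of sections are finitely generated projective.

We define a complex $C$ of graded $S$--modules by
\[
C^i=\Hh^n_*\kk^{i-n}\big/\bigl(\Hh^n_*\kk^{i-n}\bigr)_{>b}.
\]
Each $C^i_d$ is a finitely generated projective $A$--module, and $C^i=0$ for
$i>n$. For a flat family, also $C^i=0$ for $i<0$.

Let $X$ be the \v{C}ech complex of $\bigoplus_d\kf(d)$ for a finite affine
cover of $\PP$. For $d\le b$, the sheaves $\kk^j(d)$ have cohomology only in
degree $n$. The \v{C}ech bicomplex of $\kk$ thus gives a canonical isomorphism
\begin{equation}\label{cech}
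C\cong X/X_{>b}
\end{equation}
in the derived category of graded $S$--modules. The complex $\Rr X$ is exact,
because $(\Rr X)_w$ is the total \v{C}ech complex of $\kf(w)$ tensored with the
Koszul complex. Over a field, its minimal model is the Tate resolution of
\cite{efs}. So $\Rr C$ represents the columns $d\le b$ of the Tate resolution.

\subsection{Theorem}\label{tate}
\textit{$G=\Rr C$ is an HT--complex, and every $a\le b+1$ is admissible. There
is a canonical injection $\kf\to\Phi_aG$ which makes $\kf$ a direct summand with
split complement. If $\kf$ is a flat family, then $G$ is flat.}

\begin{proof}
(HT1) is clear. For $w\le b$, the complex $G_w$ is quasi--isomorphic to
$(\Rr X)_w$ by \eqref{cech}, hence exact. Let $a\le b+1$. The complex
$\Ll_a\Rr X$ is exact, and $\Rr(X_{>b})$ has no weights $<a$. With
\ref{koszul}(a) we obtain, in the derived category,
\[
K=\Ll_aG\cong\Ll_a\Rr(X/X_{>b})\cong\Ll\Rr(X_{>b})[1]\cong X_{>b}[1]
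\cong(\Gamma_{\ge b+1}\kf)[1].
\]
This proves (HT3). As $K$ is bounded above and exact in degrees $\ge0$, the
image of $K^{-1}\to K^0$ is finitely generated projective. It is the cokernel
of $\Hh^{-1}(K)\hookrightarrow M$, and sheafifying gives the assertion about
$\Phi_aG$. The last statement follows from \ref{flat}.
\end{proof}

The next lemma allows us to discard parts of the extreme rows.

\subsection{Lemma}\label{trim}
\textit{Let $0\to G_1\to G\to G_2\to0$ be exact, where $G$ is an HT--complex
and $G_1$, $G_2$ satisfy {\rm(HT1)} and {\rm(HT2)}. Let $a\ll0$.}

\textit{{\rm(a)} Suppose that each column of $G_2$ is homotopy equivalent to a
projective module in row $n$. Then $G_1$ is an HT--complex, and $\Phi_aG$ is
the sum of $\Phi_aG_1$ and a split sheaf.}

\textit{{\rm(b)} Suppose that $G_1$ has finitely many columns, each homotopy
equivalent to a projective module in row $0$. Then $G_2$ is an HT--complex, and
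$\Phi_aG$ is the sum of $\Phi_aG_2$ and a split sheaf.}

\begin{proof}
Applying $\Ll_a$ gives a termwise split sequence $0\to K_1\to K\to K_2\to0$.
Each $K_\nu$ has a finite filtration whose quotients are complexes
$S\otimes\Lambda^rV^*\otimes H_d$, with $H_d$ a column of $G_\nu$.

(a) The quotients for $K_2$ are homotopy equivalent to projective modules in
the degrees $n-r\ge-1$. So $K_2$ has Tor--amplitude in degrees $\ge-1$. That is,
it is exact in degrees $\le-2$, and $M_2$ is flat, hence projective. Therefore
$G_1$ satisfies (HT3), and $0\to M_1\to M\to M_2\to0$ is split exact.

(b) The complex $\widetilde K_1$ is exact, so $G_2$ satisfies (HT3). The
filtration shows that $K_1$ is exact in positive degrees. Its module of
$0$--cycles is therefore a direct summand of $K_1^0$, hence of $K^0$. This
module sheafifies to $\Phi_aG_1$. So $\Phi_aG_1$ is split, and the composite
$\Phi_aG_1\to\Phi_aG\to\widetilde K^0$ has a left inverse. The cokernel of the
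first arrow is $\Phi_aG_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
(a) This follows from \ref{ff} and \ref{tate}.

(b) The equivalence follows from (a), \ref{flat} and \ref{tate}. If $G$ is
flat, so is $G\otimes_AB$: a contractible $G_w$ stays contractible, and the
growth condition is unaffected by field extensions. Base change takes pairs to
pairs and null pairs to null pairs. It commutes with the cokernel $\Phi_aG$ and
with the formula for $\Phi_a(f,\alpha)$.

(c) Let $\ke$ be a vector bundle, and let $C$ be as above. By Serre duality
there is a $c$ such that, for $d<c$, the module $\Hh^n\ke(d)$ is projective and
the other $\Hh^i\ke(d)$ vanish. Then \ref{trim}(a) applies to the finite
subcomplex $\Rr(C_{\ge c})$ of $\Rr C$.

(d) Let $G$ be narrow, $K=\Ll G$ and $\ke=\kz^0\Ll G$. By \ref{koszul}(a) and
\eqref{dual}, $K$ is exact in degrees $\le0$ and $K^\vee$ is exact in degrees
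$\le1$. Hence
\[
\Hh^0_*\ke=\Coker(K^{-2}\to K^{-1}),\qquad
\Hh^0_*\ke^\vee=\Coker\bigl((K^1)^\vee\to(K^0)^\vee\bigr).
\]
The same holds for $G\otimes_AB$, so both modules commute with base change. A
bundle stably isomorphic to $\ke$ is a summand of the sum of $\ke$ and a split
sheaf, so it has the same property.

Conversely, let $\ke$ have this property, and write $C$ for the complex
$C_{\ge c}$ of (c). For $c\le d\le b$, the column $C_d$ computes the cohomology
of $\ke(d)$ after any base change. Using the square--zero extensions
$B=A\oplus W$, we see that $\Ker(C^0_d\to C^1_d)$ commutes with $-\otimes_AW$
for every module $W$. This says that $\Coker(C^0_d\to C^1_d)$ is flat, hence
projective. By Serre duality, the hypothesis on $\ke^\vee$ gives the same for
the dual of $C^{n-1}_d\to C^n_d$. So the kernels and images of the first and of
the last differential of $C_d$ are direct summands.

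It follows that $C'=\tau_{\le n-1}C$ and $C''=\tau_{\ge1}C'$ have projective
components, and that parts (a) and (b) of \ref{trim} apply to
$\Rr C'\hookrightarrow\Rr C$ and $\Rr C'\twoheadrightarrow\Rr C''$
respectively. Thus $\ke$ is stably isomorphic to the bundle of the narrow
complex $\Rr C''$. \qed

\subsection{Remark}\label{field}
Let $A$ be a field and $n\ge2$. Every bundle satisfies the condition in (d),
and every narrow complex is homotopy equivalent to one with $\delta_0=0$. So
(d) is the main theorem of \cite{ct}, and the passage from $C$ to $C''$ is the
removal of the rows $0$ and $n$ in \cite[5.1]{ct}.

More generally, let $\kf$ be coherent with $\Hh^0\kf(d)=0$ for $d\ll0$. Then
$\Hh^0(C)$ has finite length. The module $\Hh^n(C)$ is artinian, so its Koszul
complex is exact in low weights. By \ref{trim}, $\kf$ is represented by
$\Rr\bigl((\tau_{\le n-1}C)/\Hh^0(C)\bigr)$, whose minimal model has only the
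rows $1,\dots,n-1$. Together with \ref{flat} and \ref{ff}, this gives the
equivalence of \cite{co}.

\subsection{Projective bundles}
Let $T$ be a quasi--compact scheme, $V$ a vector bundle of rank $n+1$ on $T$,
and $\pi:\PP\to T$ the associated projective bundle. Over an affine base,
$\sHom(\kf,\kf')$ is the cokernel of
\[
\bigoplus_w\Hom(\kf,\ko(-w))\otimes_A\Hom(\ko(-w),\kf')\longrightarrow
\Hom(\kf,\kf'),
\]
and so it commutes with localization. These modules therefore form a
quasi--coherent sheaf on $T$. We define the stable morphisms over $T$ to be its
global sections.

Likewise, an HT--complex over $T$ is a standard complex, with vector bundles on
$T$ as coefficients, which is an HT--complex over each affine open subset. Its
morphisms are the compatible families of morphisms over these subsets. For
affine $T$ both definitions agree with the previous ones. Note that only the
morphisms are glued. The objects on both sides are global.

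\subsection{Theorem}\label{global}
\textit{Over any quasi--compact scheme $T$, the functor $\Phi$ is an
equivalence from flat HT--complexes to the stable category of flat families,
and from finite HT--complexes to the stable category of vector bundles. If $T$
is noetherian and each coherent sheaf on $T$ is a quotient of a vector bundle,
then $\Phi$ is also an equivalence from all HT--complexes to the stable
category of all coherent sheaves.}

\begin{proof}
Full faithfulness follows from \ref{ff}. By quasi--compactness, the integers
$a,b,c,m$ can be chosen uniformly. The resolution $\kk$ exists globally, with
terms which are sums of sheaves $\pi^*W\otimes\ko(-w)$. For a flat family, use
\eqref{beil} with $\pi_*$ in place of $\Hh^0$. In the last case, use the
hypothesis on $T$. With $R^n\pi_*$ in place of $\Hh^n$, the complexes $\Rr C$
and $\Rr(C_{\ge c})$ are then defined over $T$.

The injections of \ref{tate} do not depend on the \v{C}ech cover and commute
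with restriction to affine open subsets. So they glue to a map
$\kf\to\Phi_a\Rr C$. This map, and for a vector bundle also
$\Phi_a\Rr(C_{\ge c})\to\Phi_a\Rr C$, is a stable isomorphism over each affine
open subset, hence over $T$.
\end{proof}

\section{Homotopy classes}

We now examine how far ordinary chain maps can replace pairs.

\subsection{Example}
Let $A=k[\varepsilon]/(\varepsilon^2)$ for a field $k$. Let $G$ have the single
column $d=0$, equal to $A\xrightarrow{\varepsilon}A$ in the rows $n-1,n$. Let
$G'$ have the single column $d=n+1$, equal to $A\xrightarrow{\varepsilon}A$ in
the rows $0,1$. By \eqref{comp} there is no non--zero $\Lambda$--linear map
$G\to G'$ of degree $0$, while $\Hom^1_\Lambda(G,G')\cong A$. Here
$\ka^1=\kb^1=\varepsilon A$, and the elementary maps are multiples of
$\varepsilon^2=0$. Hence $\sHom(\Phi G,\Phi G')\cong k$, and this morphism is
carried entirely by the term $\alpha$.

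Neither another choice of complexes nor another functor restores a description
by homotopy classes which is compatible with base change.

\subsection{Proposition}\label{nogo}
\textit{Let $k$ be a field, $A=k[t]$ and $n\ge2$. For $B=A$ and $B=k$, let
$\Theta_B$ be a $B$--linear functor from the stable category of vector bundles
on $\PP^n_B$ to the homotopy category of complexes of projective graded modules
over $\Lambda_B$. If $\Theta_k(\ke/t\ke)\cong\Theta_A(\ke)/t\Theta_A(\ke)$ for
all $\ke$, then $\Theta_k$ is not fully faithful.}

\begin{proof}
Let $G$ have the single column $d=0$, equal to $A\xrightarrow{t}A$ in the rows
$0,1$, and let $\ke=\kz^0\Ll G$. Multiplication by $t$ is null--homotopic on
$G$, hence stably zero on $\ke$, hence null--homotopic on $Y=\Theta_A(\ke)$. Its
cone on $Y$ is therefore $Y\oplus Y[1]$. The sequence
$0\to Y\xrightarrow{t}Y\to Y/tY\to0$ splits termwise over $\Lambda_k$. So
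$Y/tY\cong Y\oplus Y[1]$ in the homotopy category over $\Lambda_k$. The
endomorphism ring of this object is zero or has a non--trivial idempotent. But
$\ke/t\ke\cong\Omega^1\oplus\ko$ has the stable endomorphism ring $k$, by
\ref{main}(d).
\end{proof}

\subsection{Complete complexes}
Let $G$ be a standard complex with finitely many columns and with finitely
generated projective coefficients, in arbitrarily many rows. We call $G$
\emph{complete} if each column is exact in the rows $\le0$ and its $A$--dual is
exact at the duals of the rows $\ge n$. Then $\kz^0\Ll G$ is a vector bundle,
by \ref{koszul}(b). If $A$ is local, we call $G$ \emph{minimal} if $\delta_0$
vanishes modulo the maximal ideal. Over a field, the minimal complete complexes
are exactly those of \cite{ct}.

\subsection{Theorem}\label{complete}
\textit{The functor $G\mapsto\kz^0\Ll G$, from the homotopy category of
complete complexes to the stable category of vector bundles, is fully faithful.
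It is an equivalence if and only if $A$ is coherent. If $A$ is coherent and
local, it induces a bijection between isomorphism classes of minimal complete
complexes and stable isomorphism classes of vector bundles.}

\begin{proof}
(1) Let $G$ and $G'$ be complete, with bundles $\ke$ and $\ke'$, and put
$K=\Ll G$ and $K'=\Ll G'$. By \ref{compare}, the homotopy classes $G\to G'$ form
the group $\Hh^0\Hom^\bullet_S(K,K')$. What follows is the classical argument,
compare \cite{ka}.

By \eqref{dual}, each $\Hom^\bullet_S(K,S(-w))$ is exact in degrees $\le1$. The
same then holds for $\Hom^\bullet_S(K,\sigma^{\ge0}K')$, which is the limit of
the surjective tower given by the bounded quotients of $\sigma^{\ge0}K'$. By
\ref{koszul}(a), $K'$ is exact in degrees $\le0$. So $\sigma^{<0}K'$ resolves
$M'[1]$, and $M'=\Hh^0_*\ke'$. A chain map from a complex of projectives to an
exact, bounded above complex is null--homotopic. Hence
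\[
\Hh^0\Hom^\bullet_S(K,K')\cong\Hh^0\Hom^\bullet_S(K,M'[1]).
\]
The right side is the quotient of $\Hom_S(M,M')=\Hom(\ke,\ke')$ by the maps
which factor through $M\to K^0$. Every map $M\to S(-w)$ factors in this way, so
the quotient is $\sHom(\ke,\ke')$.

(2) Let $A$ be coherent. By \ref{proofmain}(c), a given bundle is stably
isomorphic to $\kz^0\Ll\Rr C$, where $C$ lies in the degrees $0,\dots,n$ and the
weights $c,\dots,b$, and has finitely generated projective components. By
coherence, $\Ker(C^0\to C^1)$ has a resolution by finite sums of modules
$S(-w)/S(-w)_{>b}$ with $c\le w\le b$. Attach it to $C$ on the left. Apply the
same procedure to the graded $A$--dual of $C$, dualize, and attach the result
on the right. We obtain a complex $\overline C$ for which $\Rr\overline C$ is
complete.

The rows $<0$ do not contribute to $\Ll\Rr\overline C$ in degrees $\ge0$, and
the rows $>n$ do not contribute in degrees $\le-1$. By \ref{koszul}(b),
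$\kz^0$ is both the kernel in degree $0$ and the cokernel in degree $-1$. Hence
\[
\kz^0\Ll\Rr\overline C=\kz^0\Ll\Rr(\sigma^{\ge0}\overline C)
\cong\kz^0\Ll\Rr C .
\]

(3) Suppose that the functor is an equivalence, and let $u$ be a map of free
$A$--modules of finite rank. Place $u$ in column $0$ and in the rows $0,1$. The
bundle $\ke$ of this finite complex has $\Hh^0\ke=\Ker u$. By (1), the bundle of
a complete complex has a finitely generated module $\Hh^0_*$, and this property
is invariant under stable isomorphism. So $\Ker u$ is finitely generated, and
$A$ is coherent.

(4) Let $A$ be local. Graded as in \cite{ct}, a complete complex has finitely
generated free terms over the graded local ring $\Lambda$. It is therefore the
sum of a minimal and a contractible complex. A homotopy equivalence between
minimal complexes is bijective modulo the maximal ideal of $\Lambda$, hence
bijective by Nakayama's lemma.
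\end{proof}

\subsection{Corollary}
\textit{Let $A$ be a regular noetherian ring. The stable category of vector
bundles on $\PP$ is equivalent to the full subcategory of the derived category
of graded $S$--modules formed by the complexes $C$ such that
$\bigoplus_i\Hh^i(C)$ is finitely generated over $A$, $\Hh^i(C)=0$ for $i\le0$,
and}
\[
\codim\Supp_A\Hh^i(C)\ge i-n+1\qquad\textit{for all } i .
\]

\begin{proof}
Finitely generated $A$--modules have finite projective dimension. So each
column of a complete complex $G$ is homotopy equivalent to a bounded complex of
finitely generated projectives, and the same follows for $\Ll G$ over $S$. By
\ref{compare}, $\Ll$ embeds the homotopy category of complete complexes fully
faithfully into the derived category. By \ref{koszul}(a), and by \eqref{codim}
for the complexes $H_d^\vee[1-n]$, completeness translates into the stated
conditions.

Conversely, given $C$, replace it by a bounded complex of finitely generated
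projective $S$--modules and divide out the weights $>b$, for $b\gg0$. Then
$\Rr C$ is complete and $\Ll\Rr C\cong C$. Now apply \ref{complete}.
\end{proof}

\subsection{Example}
Over a field, the corollary is Walter's form \cite{wa} of the theorem of
Horrocks, and for $n=1$ it says that all bundles on the projective line split.
Let $A$ instead be a Dedekind domain which is not a field. For $n=1$ only
$\Hh^1(C)$ can be non--zero, and it is torsion over $A$. So the stable category
of vector bundles on $\PP^1_A$ is equivalent to the abelian category of graded
$A[x_0,x_1]$--modules of finite length.

\end{document}
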